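# A Cayley-transform coupling proof of the Driver–Gordina quasi-invariance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driver and Gordina proved that heat kernel measure on an infinite-dimensional Heisenberg group is quasi-invariant under Cameron–Martin translations, with a Gaussian bound on every $L^p$ norm of the density. We give a short proof with the same constant. It uses one quadratic identity, one explicit rotation of the driving Brownian motion, and Girsanov's theorem. It needs no curvature, no heat equation and no finite-dimensional approximation. The same rotation gives their logarithmic Sobolev inequality.

## 1. The theorem and its earlier proofs

Let $(W,H,\mu)$ be a real abstract Wiener space, $\mathbf C$ a finite-dimensional Euclidean space, and $\omega:W\times W\to\mathbf C$ a continuous skew-symmetric bilinear map. On $G=W\times\mathbf C$ put
$$[(w,c),(w',c')]=(0,\omega(w,w')),\qquad xy=x+y+\tfrac12[x,y].$$
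Then $G$ is a group with identity $0$ and inverse $x^{-1}=-x$. The Cameron–Martin subgroup $G_{CM}=H\times\mathbf C$ has the Hilbert norm $|\cdot|$ and the left-invariant distance
$$d(x,y)=\inf_\gamma\int_0^1\bigl|\dot\gamma-\tfrac12[\gamma,\dot\gamma]\bigr|\,ds,$$
where $\gamma$ runs over $C^1$ paths in $G_{CM}$ from $x$ to $y$.

Let $b=(B,B^0)$ be a standard Brownian motion in $W\times\mathbf C$. Brownian motion on $G$ is
$$g_t=b_t+\tfrac12\int_0^t[b_s,db_s].$$
Fix $T>0$, let $\nu_T$ be the law of $g_T$, and set
$$K=\tfrac12\sup_{A\in H,\ |A|=1}\|\omega(A,\cdot)\|_{HS}^2,\qquad \tau=\int_0^Te^{-Kt}\,dt.$$
In the notation of [DG1], $K=-k(\omega)$ and $1/\tau=c(k(\omega)T)/T$. The main theorem of that paper is as follows.

**Theorem 1** ([DG1, Theorem 8.1]). *For every $h\in G_{CM}$, the laws of $hg_T$ and $g_Th$ are equivalent to $\nu_T$. Each of the two densities $\rho$ satisfies*
$$\|\rho\|_{L^p(\nu_T)}\le\exp\Bigl(\frac{(p-1)\,d(0,h)^2}{2\tau}\Bigr),\qquad 1\le p<\infty.\tag{1}$$

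### Earlier proofs

The original proof computes the Ricci curvature of finite-dimensional subgroups and then invokes the companion paper [DG2]. That paper uses Hodge–de Rham semigroups to represent the logarithmic derivative of the heat kernel. It then applies a Jacobian estimate for flows and a limit theorem for increasing families of groups.

The shortest route I know of is in [DG2, Appendix D] and [G]. It keeps the curvature computation and the limit theorem, and quotes Wang's dimension-free Harnack inequality [W1] between them. That inequality is the dual form of (1) in finite dimensions, so it contains the difficulty. It is proved either by Bochner's formula and semigroup gradient estimates on a noncompact manifold, or by parallel coupling, second variation of length and a treatment of the cut locus [ATW]. A $\Gamma_2$ version of the scheme, for the hypoelliptic kernel, is in [BGM].

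A direct Cameron–Martin shift proves equivalence of the measures, but gives $L^p$ bounds only when $p-1$ or $h$ is small [DG1, §§5–6; DM]. The direct probabilistic methods of [DEM] and [ABBF] concern hypoelliptic kernels and do not give (1).

### What is new

We couple two Brownian motions on $G$ by an explicit orthogonal operator, which is a rational function of their relative position $h_t$. The Hilbert norm $|h_t|$ then obeys a deterministic bound, because of the elementary identities (4) and (5) below. These identities replace the curvature computation and all the Riemannian analysis behind Wang's inequality. The construction takes place on $G$ itself, so the limit theorem is not needed either.

Section 2 lists the textbook facts we use, and Section 3 is the whole proof of Theorem 1. No result of [DG1] or [DG2] is used. Sections 4 and 5 are by-products: the logarithmic Sobolev inequality of [DG1], and a better constant in (1) for large $T$.

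Several ideas are borrowed. Forcing a coupling by a drift and then applying Girsanov's theorem is due to Arnaudon, Thalmaier and Wang [ATW]; the singular linear drift is as in [W2]. Our rotation agrees with parallel transport to first order in $h$, which motivates its formula but plays no part in the proof. The chaining in Step 4 is a discrete form of the varying-exponent argument of [W1] and [DG2, §3]; compare [BS].

## 2. Standard facts

For $z\in\mathbf C$ define the bounded operator $\Omega_z:W\to H$ by
$$\langle\Omega_zw,x\rangle=\langle z,\omega(w,x)\rangle,\qquad x\in H.$$
Any bounded operator $L$ from $W$ to a Hilbert space is Hilbert–Schmidt on $H$, since $\|L|_H\|_{HS}^2=\int|Lw|^2\,d\mu<\infty$. Thus each $\Omega_z$ is Hilbert–Schmidt on $H$, and $K<\infty$.

Fix an orthonormal basis $(e_i)$ of $G_{CM}$, and regard $b$ as a cylindrical Brownian motion on $G_{CM}$. We use Itô's formula in Hilbert space, and local existence for stochastic differential equations whose coefficients are Lipschitz on bounded sets [DZ].

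We consider processes of the form
$$db'=R_t\,(db-u_t\,dt),\qquad b'_0=0,\qquad g'_t=b'_t+\tfrac12\int_0^t[b'_s,db'_s].$$
Here $u_t\in G_{CM}$ and the orthogonal operators $R_t$ are predictable, and $|u_t|$ and $\|R_t-I\|_{HS}$ have bounded paths. So $b'-b$ is an ordinary $G_{CM}$-valued Itô process.

**Products of increments.** If $\xi_j=b_{jT/n}-b_{(j-1)T/n}$, then
$$\xi_1\cdots\xi_n=b_T+\tfrac12\sum_j[b_{(j-1)T/n},\xi_j]\longrightarrow g_T\quad\text{in probability},\tag{2}$$
because the sum is a Riemann sum for the Itô integral. The same holds for $b'$ and $g'$. The inverse of the product is $(-\xi_n)\cdots(-\xi_1)$, which has the same law as the product. Hence $\nu_T$ is invariant under inversion.

**Change of measure.** Let
$$Z=\exp\Bigl(\int_0^T\langle u,db\rangle-\tfrac12\int_0^T|u|^2dt\Bigr),$$
and suppose $\mathbb EZ=1$, as holds when $u$ is uniformly bounded. Under $Z\,d\mathbb P$, the process $b-\int u\,dt$ is a standard Brownian motion by Girsanov's theorem. So is $b'$, by Lévy's characterization, since $R_t$ is orthogonal. By (2), $g'_T$ has law $\nu_T$ under $Z\,d\mathbb P$.

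**Relative position.** For $h\in G_{CM}$ the group law gives
$$g^{-1}hg'=h+g'-g+\tfrac12[h,b+b']-\tfrac12[b,b'].$$
The product rule therefore gives
$$d(g^{-1}hg')=db'-db+\tfrac12[h+b'-b,\ db+db']-\tfrac12\sum_i[e_i,R_te_i]\,dt.\tag{3}$$
Only the Hilbert-space product rule is needed here. Indeed, the component of $[b,b']=[b,b'-b]$ along $z\in\mathbf C$ is the inner product of the $H$-valued Itô processes $\Omega_zB$ and $B'-B$, where $B'$ is the $W$-component of $b'$.

## 3. Proof of Theorem 1

### Step 1. The rotation

For $h=(A,a)$ and $v=(x,z)$ in $G_{CM}$, define
$$S_hv=\tfrac14\bigl(-\Omega_zA-\Omega_ax,\ \omega(A,x)\bigr),$$
$$N_hv=[h,v]-2S_hv=\tfrac12\bigl(\Omega_zA+\Omega_ax,\ \omega(A,x)\bigr).$$
The maps $h\mapsto S_h$ and $h\mapsto N_h$ are bounded and linear into the Hilbert–Schmidt operators. Skew-symmetry of $\omega$ gives
$$\begin{aligned}4\langle v,S_hv\rangle&=-\langle z,\omega(A,x)\rangle+\langle z,\omega(A,x)\rangle=0,\\ 2\langle h,N_hv\rangle&=\langle a,\omega(x,A)\rangle+\langle a,\omega(A,x)\rangle=0.\end{aligned}\tag{4}$$
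Also $2\langle h,[v,S_hv]\rangle=-\frac12\langle\Omega_ax,\ \Omega_zA+\Omega_ax\rangle$. Adding $|N_hv|^2$, we obtain
$$|N_hv|^2+2\langle h,[v,S_hv]\rangle=\tfrac14\bigl(|\Omega_zA|^2+|\omega(A,x)|^2-|\Omega_ax|^2\bigr)\le|N_{(A,0)}v|^2.\tag{5}$$

By (4), $S_h$ is skew-adjoint, so $|(I\pm S_h)v|^2=|v|^2+|S_hv|^2$. Hence $J_h=(I+S_h)^{-1}$ exists and is a contraction, and the Cayley transform
$$R_h=(I-S_h)J_h$$
is orthogonal. We have $R_h-I=-2S_hJ_h$ and $R_h+I=2J_h$.

Put $v_i=J_he_i$, so that $e_i=v_i+S_hv_i$ and $R_he_i=v_i-S_hv_i$. Define
$$V_h=-\tfrac12\sum_i[e_i,R_he_i]=\sum_i[v_i,S_hv_i].$$
The component of $V_h$ along $z$ is the Hilbert–Schmidt inner product of $\Omega_z\pi J_h$ and $\pi S_hJ_h$, where $\pi$ is the projection onto $H$. So the series converges. Since $\|J_h-J_k\|\le\|S_h-S_k\|$, both $V_h$ and $N_hJ_h$ are Lipschitz in $h$ on bounded sets, the latter in Hilbert–Schmidt norm.

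Now sum (5) over $v=v_i$. The maps $z\mapsto\Omega_zA$ and $x\mapsto\omega(A,x)$ are adjoint, so they have the same Hilbert–Schmidt norm. As $J_h$ is a contraction,
$$\|N_hJ_h\|_{HS}^2+2\langle h,V_h\rangle\le\|N_{(A,0)}\|_{HS}^2=\tfrac12\|\omega(A,\cdot)\|_{HS}^2\le K|h|^2.\tag{6}$$

### Step 2. The coupling

Let $h\in G_{CM}$, and let $\lambda:[0,T)\to[0,\infty)$ be continuous. Solve in $G_{CM}$ the equation
$$dh_t=N_{h_t}J_{h_t}\,db+V_{h_t}\,dt-\lambda(t)h_t\,dt,\qquad h_0=h.\tag{7}$$
By (4), $|h_t|^2$ has no martingale part. By Itô's formula and (6),
$$\frac d{dt}|h_t|^2\le\bigl(K-2\lambda(t)\bigr)|h_t|^2.$$
So the solution exists on all of $[0,T)$, and almost surely
$$|h_t|\le|h|\exp\Bigl(\frac{Kt}2-\int_0^t\lambda(s)\,ds\Bigr).\tag{8}$$

Define $db'=R_{h_t}\,db-\lambda(t)h_t\,dt$. By the formulas for $R_h\pm I$, and because $[h_t,h_t]=0$, equation (7) reads
$$dh_t=db'-db+\tfrac12[h_t,\ db+db']+V_{h_t}\,dt.$$
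In particular $h_t$ and $h+b'_t-b_t$ have the same $H$-component, so they are interchangeable inside a bracket. The right side is therefore that of (3), and
$$hg'_t=g_th_t.\tag{9}$$

### Step 3. Change of measure

Choose $\lambda(t)=e^{-Kt}\big/\int_t^Te^{-Ks}ds$, and put $u_t=\lambda(t)R_{h_t}^{-1}h_t$, so that $db'=R_{h_t}(db-u_t\,dt)$. By (8),
$$|h_t|\le\frac{|h|e^{Kt/2}}{\tau}\int_t^Te^{-Ks}ds,\qquad |u_t|\le\frac{|h|e^{-Kt/2}}\tau,\qquad\int_0^T|u_t|^2dt\le\frac{|h|^2}\tau.$$
Thus $h_t\to0$ as $t\uparrow T$, the process $b'$ is defined on $[0,T]$, and (9) gives $hg'_T=g_T$. With $Z$ as in Section 2, every bounded Borel $f\ge0$ satisfies
$$\mathbb Ef(hg_T)=\mathbb E[Zf(hg'_T)]=\mathbb E[Zf(g_T)].$$
Since $Z>0$, the law of $hg_T$ is equivalent to $\nu_T$. Its density $\rho$ is given by $\rho(g_T)=\mathbb E[Z\mid g_T]$.

The case $p=1$ of (1) is now trivial. Let $p>1$ and $q=p/(p-1)$. The variable $Z^p$ is the Girsanov density for $pu$ multiplied by $\exp\bigl(\frac{p(p-1)}2\int_0^T|u|^2dt\bigr)$. Hence $\|Z\|_p\le\exp\bigl((p-1)|h|^2/(2\tau)\bigr)$, and Hölder's inequality gives
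$$\mathbb Ef(hg_T)\le\bigl(\mathbb Ef(g_T)^q\bigr)^{1/q}\exp\Bigl(\frac{|h|^2}{2\tau(q-1)}\Bigr).\tag{10}$$

### Step 4. From the norm to the distance

Write $F(r,x)=(\mathbb Ef(xg_T)^r)^{1/r}$. For $x,y\in G_{CM}$ and $1\le r<s$, apply (10) to $f(y\,\cdot)^r$, with translation $y^{-1}x$ and exponent $s/r$. This gives
$$F(r,x)\le F(s,y)\exp\Bigl(\frac{|x^{-1}y|^2}{2\tau(s-r)}\Bigr).$$

We may assume $h\ne0$. Take a chain $h=x_0,x_1,\dots,x_n=0$ in $G_{CM}$, discarding consecutive repetitions. Put
$$\delta_j=|x_{j-1}^{-1}x_j|,\qquad L=\sum_j\delta_j,\qquad r_j=1+(q-1)\frac{\delta_1+\dots+\delta_j}L.$$
Applying the last inequality along the chain gives
$$F(1,h)\le F(q,0)\exp\Bigl(\frac{L^2}{2\tau(q-1)}\Bigr).$$

Let $x_j=\gamma(j/n)$ for a $C^1$ path $\gamma$ from $h$ to $0$. Since $x^{-1}y=(y-x)-\frac12[x,y-x]$, the sum $L$ tends to the length of $\gamma$ as $n\to\infty$. Taking the infimum over $\gamma$, we get
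$$\int f\rho\,d\nu_T\le\|f\|_{L^q(\nu_T)}\exp\Bigl(\frac{(p-1)\,d(0,h)^2}{2\tau}\Bigr).$$
Choose $f=\min(\rho,m)^{p-1}$ and let $m\to\infty$. This proves (1) for left translations.

Finally, $g_Th=(h^{-1}g_T^{-1})^{-1}$, the measure $\nu_T$ is invariant under inversion, and $d(0,h^{-1})=d(h,0)$. So the statement for right translations follows from that for left translations. ∎

## 4. The logarithmic Sobolev inequality

A cylinder polynomial is a real polynomial in finitely many continuous linear functionals on $G$. The left-invariant gradient is defined by $\langle\nabla f(x),v\rangle=\frac d{ds}\big|_0f(x(sv))$ for $v\in G_{CM}$. Write $\operatorname{Ent}\phi=\nu_T(\phi\log\phi)-\nu_T(\phi)\log\nu_T(\phi)$.

**Theorem 2** ([DG1, Theorem 8.3]). *For every cylinder polynomial $f$,*
$$\operatorname{Ent}(f^2)\le2\Bigl(\int_0^Te^{Kt}dt\Bigr)\int|\nabla f|^2\,d\nu_T.$$

By Fatou's lemma the inequality extends to the domain of the closure of the energy form, which is how [DG1] states it.

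*Proof.* We combine the coupling with the martingale argument of [CHL]. Put $\phi=f^2+\varepsilon$ and $P_t\phi(x)=\mathbb E\phi(xg_t)$. The functions below grow polynomially. Also $g_t$ has all moments, by the Fernique and Burkholder–Davis–Gundy inequalities.

Apply Step 2 with $\lambda=0$ and $h=sv$, where $|v|=1$ and $s>0$. Then $b'$ is a Brownian motion under $\mathbb P$. By (8), (9) and Taylor's formula,
$$P_t\phi(x(sv))-P_t\phi(x)=\mathbb E[\phi(xg_th_t)-\phi(xg_t)]\le se^{Kt/2}P_t|\nabla\phi|(x)+O(s^2).$$
Since $|\nabla\phi|\le2\sqrt\phi\,|\nabla f|$, the Cauchy–Schwarz inequality gives
$$|\nabla P_t\phi|^2\le4e^{Kt}\,P_t\phi\cdot P_t|\nabla f|^2.\tag{11}$$

By (2), $g_t^{-1}g_T$ is independent of $\mathcal F_t=\sigma(b_s:s\le t)$ and has law $\nu_{T-t}$. Hence
$$m_t:=\mathbb E[\phi(g_T)\mid\mathcal F_t]=P_{T-t}\phi(g_t).$$
The variable $\phi(g_T)$ lies in a finite sum of Wiener chaoses. So the Clark–Ocone formula [N] gives $dm_t=\langle\mathbb E[D_t\phi(g_T)\mid\mathcal F_t],db_t\rangle$, where $D$ is the Malliavin derivative. From the definition of $g_T$,
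$$(D_tg_T)v=v+\tfrac12[b_t,v]+\tfrac12[v,b_T-b_t]=\frac d{ds}\Big|_0g_t\,(sv)\,g_t^{-1}g_T.$$
Therefore $dm_t=\langle\nabla P_{T-t}\phi(g_t),db_t\rangle$. Itô's formula for $m\log m$, together with (11), gives
$$\operatorname{Ent}\phi=\frac12\,\mathbb E\int_0^T\frac{|\nabla P_{T-t}\phi(g_t)|^2}{m_t}\,dt\le2\int_0^Te^{K(T-t)}dt\cdot\mathbb E|\nabla f(g_T)|^2.$$
Let $\varepsilon\downarrow0$. ∎

## 5. A better constant for large time

If the drift is allowed to depend on $p$, the rotation can be omitted, at the price of a different constant.

**Theorem 3.** *Suppose $K>0$ and let $\theta=\sqrt{2KT}$. Then (1) also holds with $1/\tau$ replaced by $\theta\coth\theta/T$.*

As $T\to\infty$ this constant tends to $0$, whereas $1/\tau\to K$. For small $T$ it is slightly larger than $1/\tau$, so Theorem 3 does not replace Theorem 1.

*Proof.* Fix $p>1$ and $h=(A,a)$. Put
$$\beta=\frac{p-1}T,\qquad\ell(t)=\frac{\sinh(\theta(1-t/T))}{\sinh\theta},\qquad\lambda=-\dot\ell/\ell.$$
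With $\eta_t=\Omega_{a_t}A_t$ and $u_t=\lambda A_t-\beta\eta_t$, solve
$$dA_t=-u_t\,dt,\qquad da_t=\omega(A_t,dB_t)+\tfrac\beta2\,\omega(A_t,\eta_t)\,dt,\qquad(A_0,a_0)=(A,a).$$
Since $\eta_t\perp A_t$, we have $|A_t|=\ell(t)|A|$. The equation for $a_t$ then has bounded diffusion coefficient and drift of linear growth. So the solution extends to $[0,T]$ with $A_T=0$, and it depends only on $B$. For $db'=db-(u_t,0)\,dt$, formula (3) gives $hg'_T=g_T+(0,a_T)$.

Let $Z_t=\exp\bigl(\int_0^t\langle u,dB\rangle-\frac12\int_0^t|u|^2ds\bigr)$. Itô's formula gives
$$d|a_t|^2=2\langle\eta_t,dB_t\rangle+\bigl(\beta|\eta_t|^2+\|\omega(A_t,\cdot)\|_{HS}^2\bigr)dt.$$
All terms containing $\eta$ therefore cancel in
$$d\bigl(\log Z_t+\tfrac\beta2|a_t|^2\bigr)=\lambda\langle A_t,dB_t\rangle-\tfrac12\lambda^2|A_t|^2dt+\tfrac\beta2\|\omega(A_t,\cdot)\|_{HS}^2dt.$$
We have $\int_0^T(\dot\ell^2+2K\ell^2/T)\,dt=\theta\coth\theta/T$. So for every stopping time $\sigma\le T$,
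$$\mathbb E\bigl[Z_\sigma^p\,e^{p\beta|a_\sigma|^2/2}\bigr]\le\exp\Bigl(\frac{p(p-1)}{2T}\bigl(\theta\coth\theta\,|A|^2+|a|^2\bigr)\Bigr).\tag{12}$$
In particular the variables $Z_\sigma$ are uniformly integrable, and $\mathbb EZ_T=1$.

Now shift the independent Gaussian variable $B_T^0$ by $-a_T$. Under the density
$$\widehat Z=Z_T\exp\Bigl(\frac{\langle a_T,B_T^0\rangle}T-\frac{|a_T|^2}{2T}\Bigr),$$
the variable $g'_T-(0,a_T)$ has law $\nu_T$, and its left translate by $h$ is $g_T$. Thus $\mathbb Ef(hg_T)=\mathbb E[\widehat Zf(g_T)]$.

Integrating out $B_T^0$ shows that $\mathbb E\widehat Z^p$ is the left side of (12) at $\sigma=T$. Since $\theta\coth\theta\ge1$, we obtain (10) with the new constant. Step 4 then applies unchanged. ∎
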